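\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathrm{I}}

\title{Bayesian uncertainty quantification by least squares projection\\ in multivariate isotonic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regression function of several variables is often known to increase in each of them. A convenient Bayesian method samples from a conjugate posterior that ignores this restriction and projects every draw on the monotone functions by least squares. With one covariate, the frequentist coverage of the resulting credible intervals can be read off from a limit distribution. With two or more covariates the underlying partial sum process is not tight. The coverage has therefore remained unknown, and existing methods replace least squares by a max-min operation over rectangles. In this paper we show that the least squares projection gives valid intervals in every dimension $d\ge2$. At a smooth point of strict increase, their asymptotic coverage is at least the nominal level and their length is of the optimal order $n^{-1/(d+2)}$ or less, over a polynomial range of histogram priors. The ordinary equal-tailed interval is valid for any position of the bins if $d=2$, and for centered bins of almost every shape if $d\ge3$. An interval that takes its endpoints from the two diagonally adjacent bins is valid without conditions on position or shape. No limit distribution is used. The main step shows that isotonic regression on a lattice forgets its boundary values.
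\end{abstract}

\section{Introduction}
Monotone dependence on several covariates arises in many applications, such as toxicity as a function of the doses of a combination of drugs, output as a function of the factors of production, and risk as a function of several exposures. These situations are described by the model $Y=f(\bm X)+\varepsilon$, where $\bm X\in[0,1]^d$ and $f$ is nondecreasing in every coordinate. A basic problem is to give an interval for the value $f(\bm x_0)$ at an interior point.

The classical estimator of $f$ is the isotonic least squares estimator \citep{rwd}. For $d\ge2$ its global risk was studied by \citet{cgs} and \citet{hwcs}. Its value at a point is a max-min of averages over intersections of upper and lower sets. The partial sum process indexed by these sets is not tight in the limit, so the usual route to pointwise inference is closed. \citet{mallick} obtained intervals from least squares under very general local behavior when $d=1$, and listed the multivariate case among the remaining problems. \citet{ren} obtained such intervals when $f$ is additive.

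Pointwise inference for a general $f$ has instead been based on the block estimator of \citet{fokianos}, which uses averages over rectangles only. \citet{hz} derived its limit distribution and showed that the rate $n^{-1/(d+2)}$ is locally minimax when all partial derivatives are positive. \citet{dhz} turned this limit into confidence intervals.

In the Bayesian framework, a complicated restriction can be imposed after sampling. For a regression function specified by differential equations, \citet{bg} obtained a conjugate posterior in an unrestricted spline model, and sent each draw to the nearest numerical solution in the $L_2$-distance of the design. They showed that this distance leads to an efficient Bernstein--von Mises theorem, so that credible intervals have correct coverage. \citet{ld} projected Gaussian process posteriors on monotone functions. \citet{cg} found the limiting coverage of a projection-posterior interval in univariate monotone regression, and \citet{gj} interpreted that interval as a percentile bootstrap interval. The work closest to ours is that of \citet{wg}, who considered $d\ge2$. They set the least squares projection aside because of the lack of tightness, and applied the block max-min map to the draws. They expressed the limiting coverage through a Gaussian field and found numerically that it exceeds the credibility. To our knowledge, no pointwise interval based on the least squares projection on all monotone functions has been shown to be valid for any $d\ge2$.

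In this paper we establish such validity in all dimensions. We use the construction of \citet{bg}, with step functions as the unrestricted model and the monotone cone in place of the set of solutions. In their problem the projection is asymptotically linear. Here it is not, and we use symmetry in place of linearity. Isotonic regression of a linear trend plus Gaussian noise on a lattice is invariant under a point reflection. Together with the Gaussian isoperimetric inequality, this invariance bounds the error probability of a posterior quantile, however many observations are involved. The difficulty is that the true regression function is close to linear only near $\bm x_0$, whereas the projection uses all the data. We prove that, at the center of a cube with side $L$, the effect of the boundary values is at most of the order $L^{-1}\log^4L$. The same bound shows that the projection is almost unbiased, and this gives the length of the intervals with no logarithmic loss.

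Several ingredients have antecedents. The description of isotonic regression by level sets is classical \citep{rwd}. Comparing extreme boundary conditions through a surface energy bound is in the spirit of \citet{aw}, and the counting in Lemma \ref{anti} is in the spirit of \citet{bk}. The principle that least squares over a convex set has small variance, leaving only the bias to be controlled, is emphasized by \citet{kpr}. The Lipschitz property used in Lemma \ref{calib} is known from \citet{bl} and from randomized smoothing \citep{salman}.

Section 2 fixes the notation and introduces the lattice model. Section 3 describes the statistical model, the prior and the intervals. The theorems are stated in Section 4 and proved in Section 5, using lemmas established in Section 6. Two classical results on which we rely are recorded in Section 7.

\section{Notations and preliminaries}
Throughout, $d\ge2$ is fixed. We write $a_n\lesssim b_n$ for $a_n=O(b_n)$, $a_n\ll b_n$ for $a_n=o(b_n)$, and $a_n\asymp b_n$ if $a_n\lesssim b_n\lesssim a_n$. The standard normal distribution function is $\Phi$. A set $D$ has indicator $\ind_D$ and cardinality $|D|$. Vectors are ordered coordinatewise, $e_1,\ldots,e_d$ are the coordinate vectors and $\bm1=(1,\ldots,1)^T$.

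A \emph{box} is a product of $d$ intervals of integers, possibly all of $\Z^d$. It is a \emph{cube of side $r$} if each interval has $r$ elements. Put $B_R=\{j\in\Z^d:\|j\|_\infty\le R\}$. For $B\subset\Z^d$, let $\partial B$ consist of the points outside $B$ that have a nearest neighbor in $B$. A subset $U$ of a box $\Omega$ is an \emph{upper set} if $j\in U$, $j'\in\Omega$ and $j'\ge j$ imply $j'\in U$. A function on $\Omega$ is \emph{isotonic} if it preserves the order. Both properties need only be checked on pairs $j,j+e_k$. For an array $\eta$ we write $\eta(D)=\sum_{j\in D}\eta_j$.

Let $B\subset\Omega$ be finite, with data $y_j$ and weights $w_j>0$ for $j\in B$. An isotonic function $v$ on $\Omega$ is called a \emph{fit on $B$} if it minimizes $\sum_{j\in B}w_j(y_j-v'(j))^2$ among the isotonic functions $v'$ that agree with $v$ outside $B$. Given the values of an isotonic function outside $B$, there is exactly one fit with these values, since it is a projection on a nonempty closed convex set. A fit on $B$ is also a fit on each subset of $B$.

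The \emph{Gaussian lattice model} with slopes $a_1,\ldots,a_d>0$ is
\begin{equation}\label{lattice}
y_j=\ell(j)+\xi_j+\xi'_j,\qquad \ell(j)=\sum_{k=1}^da_kj_k,\qquad j\in\Z^d,
\end{equation}
where all $\xi_j$ and $\xi'_j$ are independent standard normal variables. They will represent the sampling noise and the posterior noise, respectively. We set $\omega=\min_ka_k$. In this model, $v_B^c$ denotes the fit on $B$ with unit weights that equals $\ell+c$ on $\Z^d\setminus B$.

\section{Model assumptions and prior specifications}
The data $D_n=\{(\bm X_i,Y_i):i=1,\ldots,n\}$ are independent and identically distributed, with
\[
Y_i=f_0(\bm X_i)+\varepsilon_i .
\]
We fix $\bm x_0\in(0,1)^d$ and assume the following.

\smallskip
(A1) The Borel function $f_0:[0,1]^d\to\R$ is nondecreasing in each coordinate. It has a Lipschitz gradient near $\bm x_0$, and $\partial_kf_0(\bm x_0)>0$ for all $k$.

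(A2) The density $g$ of $\bm X_i$ is bounded away from zero and infinity on $[0,1]^d$, and is Lipschitz near $\bm x_0$.

(A3) The error $\varepsilon_i$ is independent of $\bm X_i$. It has mean zero, variance $\sigma_0^2>0$ and a finite moment generating function near zero.
\smallskip

\subsection{The projection-posterior}
Fix $\tau_1,\ldots,\tau_d>0$ and let $h_k=\tau_k/J$, where $J=J_n$ is chosen as follows.

\smallskip
(A4) For some $b<1/(d+1)$, we have $n^{1/(d+2)}\lesssim J\lesssim n^b$.
\smallskip

Divide the $k$th copy of $[0,1]$ into intervals of length $h_k$, except that the first and last may have any length in $[h_k,2h_k]$. The products of these intervals are the bins $I_j$. We index them in the natural order by a box $\Omega_n\subset\Z^d$, so that $\bm x_0\in I_0$. Let $\bm c_n$ be the center of $I_0$. The usual regular histogram is a special case.

The working model has regression function $\sum_j\theta_j\ind_{I_j}$ and $N(0,\sigma^2)$ errors. Given $\sigma^2$, the $\theta_j$ have independent $N(\zeta_j,\sigma^2\lambda_j^2)$ priors, where $|\zeta_j|$ and $\lambda_j^{-1}$ are uniformly bounded. The prior of $\sigma^2$ is inverse gamma with fixed parameters $(b_1,b_2)$. Let $N_j$ be the number of design points in $I_j$, and let $\bar Y_j$ be the mean of their responses. Given $D_n$ and $\sigma^2$, the $\theta_j$ are independent with
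\begin{equation}\label{post}
\theta_j\sim N\left(\frac{N_j\bar Y_j+\lambda_j^{-2}\zeta_j}{N_j+\lambda_j^{-2}},\ \frac{\sigma^2}{N_j+\lambda_j^{-2}}\right).
\end{equation}
The posterior of $\sigma^2$ is inverse gamma with parameters $(b_1+n/2,\,b_2+n\hat\sigma^2/2)$, where
\begin{equation}\label{sig}
n\hat\sigma^2=\sum_j\sum_{i:\bm X_i\in I_j}(Y_i-\bar Y_j)^2+\sum_j\frac{N_j(\bar Y_j-\zeta_j)^2}{1+N_j\lambda_j^2}.
\end{equation}
Each draw is projected in the empirical $L_2$-distance, that is,
\begin{equation}\label{proj}
\theta^*=\arg\min\Big\{\sum_{j\in\Omega_n}N_j(\theta_j-v(j))^2:\ v\text{ isotonic on }\Omega_n\Big\}.
\end{equation}
All $N_j$ are positive with probability tending to one; otherwise any measurable choice of minimizer may be used. The law of $\theta^*$ given $D_n$ is the projection-posterior $\Pi_n^*$. The projected function takes the value $\theta_0^*$ at $\bm x_0$.

\subsection{The credible intervals}
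Let $Q_j(p)=\inf\{s:\Pi_n^*(\theta_j^*\le s)\ge p\}$. For $0<\alpha<1$ define
\[
C_n=[Q_0(\alpha/2),\,Q_0(1-\alpha/2)],\qquad
\bar C_n=[Q_{-\bm1}(\alpha/2),\,Q_{\bm1}(1-\alpha/2)].
\]
The first is the ordinary equal-tailed interval for $f(\bm x_0)$. The second takes its endpoints from the two bins that touch $I_0$ at its lowest and highest corners. It contains $C_n$. For $C_n$ we need one of the following two conditions, and for $\bar C_n$ we need neither.

\smallskip
(A5) We have $\bm c_n=\bm x_0$, and the numbers $\tau_k\partial_kf_0(\bm x_0)$, $k=1,\ldots,d$, are linearly independent over the rationals.

(A6) We have $d=2$ and $J\gg n^{1/4}$.

\begin{remark}
Condition (A5) can be arranged without knowing $f_0$. One centers a bin at $\bm x_0$ and selects the shape of the bins at random; see Corollary \ref{random}. The choice $J=\lceil n^{1/4}\log_{10}n\rceil$ used by \citet{wg} in the plane satisfies (A4) and (A6).
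\end{remark}

\section{Main results}
Let $m=ng(\bm x_0)h_1\cdots h_d$, which is approximately the expected count of a bin near $\bm x_0$. We use the model \eqref{lattice} with
\begin{equation}\label{scales}
a_k=\frac{\sqrt m\,h_k\,\partial_kf_0(\bm x_0)}{\sigma_0},\qquad q=\omega\sqrt J,\qquad L=\lceil\sqrt q/\omega\rceil,\qquad u=v^0_{B_{3L}}.
\end{equation}
Thus $\omega\asymp(n/J^{d+2})^{1/2}$. The first theorem takes the place of a Bernstein--von Mises theorem.

\begin{theorem}\label{approx}
Assume (A1)--(A4). The data, a draw $\theta^*$ and the arrays $\xi,\xi'$ of \eqref{lattice} can be defined on one probability space such that $\xi'$ is independent of $(D_n,\xi)$, the law of $\theta^*$ given $(D_n,\xi)$ is $\Pi_n^*$, and
\[
\max_{j\in B_1}\left|\theta_j^*-f_0(\bm c_n)-\sigma_0m^{-1/2}u(j)\right|=o_P(J^{-1}).
\]
\end{theorem}

Before projection, the posterior spread of $\theta_0$ is of the order $(J^d/n)^{1/2}$. The projection reduces it to the optimal order for every $J$ in (A4).

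\begin{corollary}\label{rate}
Assume (A1)--(A4). For $j\in B_1$ and every $M_n\to\infty$,
\[
\Pi_n^*\left(|\theta_j^*-f_0(\bm x_0)|>M_nn^{-1/(d+2)}\right)=o_P(1).
\]
The lengths of $C_n$ and $\bar C_n$ are $O_P(n^{-1/(d+2)})$.
\end{corollary}

Our principal result concerns coverage.

\begin{theorem}\label{cover}
Assume (A1)--(A4), and let $0<\alpha<1$. Then
\[
\liminf_{n\to\infty}\Prob\left(f_0(\bm x_0)\in\bar C_n\right)\ge1-\alpha .
\]
If (A5) or (A6) also holds, then
\[
\liminf_{n\to\infty}\Prob\left(f_0(\bm x_0)\in C_n\right)\ge1-\alpha .
\]
In both statements, the probability of missing on a given side has limit superior at most $\alpha/2$.
\end{theorem}

\begin{corollary}\label{random}
Draw $(\tau_1,\ldots,\tau_d)$ once from the uniform distribution on $[1,2]^d$, independently of the data, and center a bin at $\bm x_0$. Under (A1)--(A4), the ordinary interval $C_n$ has asymptotic coverage at least $1-\alpha$ in every dimension $d\ge2$. This holds conditionally for almost every draw, and also unconditionally.
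\end{corollary}

\begin{remark}
The intervals require no estimate of $\nabla f_0$ or $g$ and no table of critical values. The errors need not be Gaussian or symmetric. Away from $\bm x_0$, the function $f_0$ may have jumps and flat pieces.
\end{remark}

\begin{remark}
Theorem \ref{cover} gives a lower bound for the coverage and does not identify a limit. We do not treat vanishing partial derivatives, which the block theory of \citet{hz} and \citet{wg} allows, or bins finer than those in (A4). We do not know whether (A5) can be dropped for $C_n$ when $d\ge3$ and $J\gg n^{1/(d+2)}$.
\end{remark}

\section{Proofs}
By (A4), $\omega$ is bounded and $q\asymp(n/J^{d+1})^{1/2}$ grows at least as a positive power of $n$. The ratios $a_k/\omega$ do not depend on $n$. From \eqref{scales} and $\sqrt m\asymp\omega J$ we get
\begin{equation}\label{rel}
\frac1J\lesssim\frac1{\sqrt m}\asymp\frac{\omega}{q^2},\quad \omega L\asymp\sqrt q,\quad \frac{L^2}J\asymp\frac1q,\quad \frac LJ\asymp\frac{\omega}{q^{3/2}},\quad \log L\asymp\log n .
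\end{equation}
We write
\begin{equation}\label{defs}
\Lambda=B_{3L},\qquad \delta=\omega^{1/2}\log^2L,\qquad \rho=L^{-1}\log^4L .
\end{equation}
In particular, $\rho\ll\omega\ll\delta$. We also put
\[
z_j=\sqrt m\,(\theta_j-f_0(\bm c_n))/\sigma_0,\qquad v(j)=\sqrt m\,(\theta^*_j-f_0(\bm c_n))/\sigma_0,\qquad w_j=N_j/m .
\]
By \eqref{proj}, $v$ is the fit on $\Omega_n$ with data $z$ and weights $w$.

\begin{proof}[Proof of Theorem \ref{approx}]
Take the coupling of Lemma \ref{couple}. Let $\eta_j=\sqrt{w_j}(\xi_j+\xi_j')$ on $\Omega_n$ and $\eta_j=0$ elsewhere. Choose an integer $N\asymp J$ with $\Omega_n\subset B_N$. Lemma \ref{noise} applies to $\eta$ conditionally on the design. We work on the event where the conclusions of both lemmas hold, which has probability tending to one.

We first bound $v$ crudely. Let $\bm s_j$ be the highest corner of $I_j$, and put
\[
F(j)=\sqrt m\,(f_0(\bm s_j)-f_0(\bm c_n))/\sigma_0+\omega .
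\]
This function is isotonic, and $z_j\le F(j)+\eta_j/w_j$ on $\Omega_n$ by \eqref{expand}. By (A1), there is $R\asymp J$ such that the nearest-neighbor increments of $F$ in $B_R$ lie between $\omega/2$ and a constant multiple of $\omega$. Lemma \ref{barrier}, with $\omega/2$ in place of $\omega$, gives $v\le F+O(\omega^{1/2}\log n)$ on $B_{R/2}$. The lowest corners give the corresponding lower bound. For large $n$ the set $\Lambda\cup\partial\Lambda$ lies in $B_{R/2}$, and on it $F=\ell+O(\omega)$ by Taylor's formula and \eqref{rel}. Hence
\begin{equation}\label{crude}
|v-\ell|\le\delta/2\quad\text{on }\Lambda\cup\partial\Lambda .
\end{equation}

We next compare level sets. Uniformly in $j\in\Lambda$ and $|t|\le\delta$, Lemma \ref{couple} and \eqref{rel} give
\begin{align*}
w_j(z_j-t)-(y_j-t)&=(w_j-1)(\ell(j)-t)+(\sqrt{w_j}-1)(\xi_j+\xi'_j)+O(\omega/q)\\
&=O\big(\omega q^{-3/2}(\sqrt q+\delta+\sqrt{\log n})\big)+O(\omega/q)=O(\omega/q).
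\end{align*}
For large $n$ this is at most $r=\omega/\sqrt q$ in absolute value. Two applications of Lemma \ref{level}(iii), with the boundary conditions supplied by \eqref{crude}, show that within $\Lambda$
\[
\{v_\Lambda^{-\delta}>t+r\}\subset\{v>t\}\subset\{v_\Lambda^{\delta}>t-r\},\qquad |t|\le\delta .
\]
For $j\in B_1$ we have $|v(j)|<\delta$ by \eqref{crude}. Take $t=v(j)$ in the first inclusion and let $t\uparrow v(j)$ in the second. This yields
\[
v_\Lambda^{-\delta}(j)-r\le v(j)\le v_\Lambda^\delta(j)+r .
\]
Lemma \ref{level} also gives $v_\Lambda^{-\delta}\le u\le v_\Lambda^\delta$. By Lemma \ref{local}, $\E(v_\Lambda^\delta(j)-v_\Lambda^{-\delta}(j))\lesssim\rho\ll\omega$. Thus $v(j)-u(j)=o_P(\omega)$, which is the assertion because $\omega/\sqrt m\asymp J^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
For $j\in B_1$, Lemma \ref{tail} and $\ell(j)=O(\omega)$ give $u(j)=O_P(\omega^{d/(d+2)})$. Moreover, $m^{-1/2}\omega^{d/(d+2)}\asymp n^{-1/(d+2)}$ and $|f_0(\bm c_n)-f_0(\bm x_0)|\lesssim J^{-1}\lesssim n^{-1/(d+2)}$. By Theorem \ref{approx}, the sequence $n^{1/(d+2)}(\theta_j^*-f_0(\bm x_0))$ is tight under the joint law of the data and the draw. Markov's inequality applied to the posterior probability gives the first assertion. It follows that $Q_j(p)-f_0(\bm x_0)=O_P(n^{-1/(d+2)})$ for each $p\in(0,1)$, which gives the second.
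\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Put $t_n=\sqrt m\,(f_0(\bm x_0)-f_0(\bm c_n))/\sigma_0$. Since $\bm x_0\in I_0$, we have $|t_n|\le\ell(\bm1)/2+o(\omega)$. Let $W_j^\pm$ be the variables of Lemma \ref{local}. That lemma and Theorem \ref{approx} give
\begin{equation}\label{vW}
v(j)-\ell(j)=u(j)-\ell(j)+o_P(\omega)=W_j^\pm+o_P(\omega),\qquad j\in B_1 .
\end{equation}
Let $j=\bm1$ when we consider $\bar C_n$, and $j=0$ when we consider $C_n$. We claim that
\begin{equation}\label{sign}
\Prob(v(j)<t_n,\ W_j^+\ge0)\to0,\qquad \Prob(v(-j)>t_n,\ W_{-j}^-\le0)\to0 .
\end{equation}
For $j=\bm1$ this follows from \eqref{vW}, since $\ell(\bm1)-|t_n|\ge\omega/2$ for large $n$. Let $j=0$. Under (A5) we have $t_n=0$, and we choose $s_n\ll\omega$ so that the remainders in \eqref{vW} are $o_P(s_n)$. Under (A6) we have $\omega\to0$, and we choose $s_n=\omega^{7/8}\gg\omega$. In either case $v(0)-t_n$, $W_0^+$ and $W_0^-$ all equal $u(0)+o_P(s_n)$, while $\Prob(|u(0)|\le s_n)\to0$ by Lemma \ref{anti}. The three variables are therefore nonzero and of the same sign with probability tending to one. This proves \eqref{sign}.

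Regard $W_0^\pm$ as functions of $\eta=(\xi_i+\xi'_i)_{i\in\Lambda}$. The orthogonal map $(\mathcal R\eta)_i=-\eta_{-i}$ exchanges the sets $\{W_0^+<0\}$ and $\{W_0^->0\}$, and these sets are disjoint, both by Lemma \ref{local}. Lemma \ref{calib} and translation invariance give, for every $n$ large enough and $0<\beta<1/2$,
\begin{equation}\label{ideal}
\Prob\left\{\Prob(W_j^+<0\mid\xi)\ge1-\beta\right\}\le\beta,\qquad
\Prob\left\{\Prob(W_{-j}^->0\mid\xi)\ge1-\beta\right\}\le\beta .
\end{equation}
By the properties of the coupling, \eqref{sign} and Markov's inequality,
\[
\Pi_n^*(\theta_j^*<f_0(\bm x_0))=\Prob(v(j)<t_n\mid D_n,\xi)\le\Prob(W_j^+<0\mid\xi)+o_P(1).
\]
If $f_0(\bm x_0)>Q_j(1-\alpha/2)$, the left side is at least $1-\alpha/2$. Apply \eqref{ideal} with $\beta>\alpha/2$ and let $\beta\downarrow\alpha/2$ to get
\[
\limsup_{n\to\infty}\Prob\left(f_0(\bm x_0)>Q_j(1-\alpha/2)\right)\le\alpha/2 .
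\]
If $f_0(\bm x_0)<Q_{-j}(\alpha/2)$, then $\Pi_n^*(\theta^*_{-j}>f_0(\bm x_0))>1-\alpha/2$. The second halves of \eqref{sign} and \eqref{ideal} bound the probability of this event in the same way.
\end{proof}

\begin{proof}[Proof of Corollary \ref{random}]
By (A1), the vectors $(\tau_1,\ldots,\tau_d)$ that violate (A5) lie in a countable union of hyperplanes. Theorem \ref{cover} applies to all other vectors, and Fatou's lemma gives the unconditional statement.
\end{proof}

\section{Proofs of technical lemmas}
Lemmas \ref{level}--\ref{barrier} concern general isotonic fits, and Lemmas \ref{local}--\ref{anti} concern the Gaussian lattice model. Lemma \ref{couple} connects that model to the posterior, and Lemma \ref{calib} converts symmetry into coverage. We begin with a comparison principle.

\begin{lemma}\label{level}
Let $v:\Omega\to\R$ be a fit on $B$ with data $y$ and weights $w$, and let $V=\{v>t\}$.
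\begin{enumerate}
\item[(i)] If $\emptyset\ne D\subset V\cap B$ and $V\setminus D$ is an upper set, then $\sum_Dw_j(y_j-t)>0$.
\item[(ii)] If $D\subset B\setminus V$ and $V\cup D$ is an upper set, then $\sum_Dw_j(y_j-t)\le0$.
\item[(iii)] Let $v':\Omega'\to\R$ be a fit on $B$ with data $y'$ and weights $w'$, where $B\cup\partial B\subset\Omega\cap\Omega'$. Let $V'=\{v'>t'\}$. Suppose that $V\cap\partial B\subset V'$ and that $w_j(y_j-t)\le w_j'(y'_j-t')$ on $(V\setminus V')\cap B$. Then $V\cap B\subset V'$.
\end{enumerate}
In particular, if the two fits in (iii) have the same data and weights and $v\le v'$ on $\partial B$, then $v\le v'$ on $B$.
\end{lemma}
\begin{proof}
In (i), suppose that $j+e_k\in D$ and $j\in\Omega\setminus D$. Then $j\notin V$, so $v(j)<v(j+e_k)$. There are finitely many such pairs, and hence $v-s\ind_D$ is isotonic for small $s>0$. Differentiating the criterion at $s=0$ gives $\sum_Dw_j(y_j-v(j))\ge0$. As $v>t$ on $D$, (i) follows.

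In (ii), if $j\in D$ and $j+e_k\in\Omega\setminus D$, then $j+e_k\in V$. So $v+s\ind_D$ is isotonic for small $s>0$, and $\sum_Dw_j(y_j-v(j))\le0$. As $v\le t$ on $D$, (ii) follows.

For (iii), let $D=(V\setminus V')\cap B$. By assumption, $D$ contains every point of $V\setminus V'$ in $B\cup\partial B$. If $j\in V$ and $j+e_k\in D$, then $j\notin V'$, and so $j\in D$. Thus $V\setminus D$ is an upper set. If $j\in D$, then $j+e_k\in V$, and so $j+e_k\in V'\cup D$. Thus $V'\cup D$ is an upper set. If $D$ were nonempty, (i) and (ii) would give
\[
0<\sum_Dw_j(y_j-t)\le\sum_Dw_j'(y_j'-t')\le0 .
\]
The last assertion follows by using all levels $t=t'$.
\end{proof}

In Lemmas \ref{noise}--\ref{local}, $A\ge1$ is a fixed number. All constants, and the meaning of ``large'', depend only on $d$ and $A$. The next lemma bounds the noise on an upper set by a surface term.

\begin{lemma}\label{noise}
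Let $\eta_j$, $j\in\Z^d$, be independent centered normal variables with variances at most $2A$, vanishing outside $B_N$. For large $N$, with probability at least $1-N^{-2}$,
\begin{equation}\label{surface}
|\eta(U\cap S)|\le r^{d-1}\log^2N
\end{equation}
for all upper sets $U\subset\Z^d$ and all cubes $S$ of side $r\le3N$.
\end{lemma}
\begin{proof}
There are $O(N^d)$ dyadic cubes $D$ of side at most $3N$ that meet $B_N$. By a union bound, with the stated probability all of them satisfy $|\eta(D)|\le C(|D|\log N)^{1/2}$.

Partition $U\cap S$ into maximal dyadic cubes. A piece of side $2^i\le r$ has a parent $D'$ that meets $U\cap S$ without being contained in it. At most $O((r/2^i)^{d-1})$ possible parents meet both $S$ and its complement. Every other parent meets both $U$ and its complement. If a dyadic cube of side $2^{i+1}$ meets $U$, its translates by positive multiples of $2^{i+1}\bm1$ are contained in $U$. Each diagonal chain of such cubes therefore contains at most one parent of the second kind, and $O((r/2^i)^{d-1})$ chains meet $S$. Since $d\ge2$,
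\[
|\eta(U\cap S)|\lesssim\sum_{i:2^i\le r}(r/2^i)^{d-1}2^{id/2}\sqrt{\log N}\lesssim r^{d-1}\log^{3/2}N .\qedhere
\]
\end{proof}

The following deterministic lemma gives a crude uniform bound for a fit.

\begin{lemma}\label{barrier}
Let $N$ be large, $1/N\le\omega\le A$ and $R\ge N/A$. Let $\Omega\supset B_R$ be a box, and let $v:\Omega\to\R$ be a fit on $B\subset B_N$ with data $y$ and weights $w_j\ge1/A$. Let $\eta$ vanish outside $\Omega$ and satisfy \eqref{surface}. Suppose that $F$ is isotonic on $\Omega$, that its nearest-neighbor increments in $B_R$ lie in $[\omega,A\omega]$, and that
\[
y_j\le F(j)+\eta_j/w_j\quad\text{on }B,\qquad v\le F\quad\text{on }\Omega\setminus B .
\]
Then $v\le F+C\omega^{1/2}\log N$ on $B_{R/2}$. If the two displayed inequalities are reversed, then $v\ge F-C\omega^{1/2}\log N$ on $B_{R/2}$.
\end{lemma}
\begin{proof}
The second assertion follows from the first on changing the signs of all indices and values. For a constant $K$ to be chosen, put
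\[
H_*=K\omega^{-1/2}\log N,\qquad \gamma=\frac{d-1}{d+1},\qquad H_i=H_*(N/H_*)^{\gamma^i}.
\]
Then $H_0=N$ and
\begin{equation}\label{recur}
\omega H_{i+1}^{d+1}=K^2H_i^{d-1}\log^2N .
\end{equation}
For large $N$ we have $1\le H_*\le K\sqrt N\log N$. Hence the $H_i$ decrease and $H_1\log N=o(N)$. Let $R_1=3R/4$ and $R_{i+1}=R_i-2H_i$ for $i\ge1$. For $i_*=\lceil\log N\rceil$ and large $N$, we have $H_{i_*}\le2H_*$ and $R_{i_*}\ge R/2$. So it is enough to prove that $v\le F+\omega H_i$ on $B_{R_i}$ for $1\le i\le i_*$.

Assume this bound for $i$, with nothing assumed if $i=0$, and suppose that the bound for $i+1$ fails at $x\in B_{R_{i+1}}$. Define
\[
t=F(x)+\omega H_{i+1},\qquad V=\{v>t\},\qquad x'=x+\lfloor H_{i+1}/(2dA)\rfloor\bm1,
\]
and let $D=\{j\in V:j\le x'\}$. The points $x,x'$ lie in $B_R$, so $F(j)\le F(x')\le t-\omega H_{i+1}/2$ for $j\le x'$. In particular $v>F$ on $D$, which shows that $D\subset B$. The set $V\setminus D$ is an upper set. Since $x\in V$, the set $D$ contains all points between $x$ and $x'$, and so $|D|\ge(H_{i+1}/(2dA))^d$.

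We claim that $D=V\cap S$ for a cube $S$ with highest corner $x'$ and side at most $3H_i$. For $i=0$ this holds because $x'\in D\subset B_N$. For $i\ge1$, each of the points $x'-\lceil H_i\rceil e_k$ lies in $B_{R_i}$. By the induction hypothesis, the value of $v$ there is at most $F(x')-\omega\lceil H_i\rceil+\omega H_i<t$. No point below one of these $d$ points belongs to $V$, which proves the claim.

The set $V$ is the intersection of $\Omega$ with an upper set of $\Z^d$. Hence Lemma \ref{level}(i) and \eqref{surface} give
\[
0<\sum_Dw_j(y_j-t)\le-\frac{\omega H_{i+1}}{2A}\left(\frac{H_{i+1}}{2dA}\right)^d+(3H_i)^{d-1}\log^2N .
\]
By \eqref{recur}, the right side is negative if $K$ is large enough in terms of $d$ and $A$. This contradiction completes the induction.
\end{proof}

The next lemma is the main step. It shows that the fit in the lattice model is almost independent of its boundary values, almost stationary and almost unbiased.

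\begin{lemma}\label{local}
Consider the model \eqref{lattice} with $\omega\le A$ and $\max_ka_k\le A\omega$. Let $L\ge1/\omega$ be any large integer, define $\Lambda,\delta,\rho$ by \eqref{defs}, and put $\eta=\xi+\xi'$. There are continuous functions $W_0^-\le W_0^+$ of $(\eta_j)_{j\in B_{2L}}$ with the following properties. With $(\mathcal R\eta)_j=-\eta_{-j}$, we have $W_0^-(\mathcal R\eta)=-W_0^+(\eta)$. The translates $W_x^\pm=W_0^\pm(\eta_{x+\cdot})$ satisfy
\[
|\E W_x^\pm|+\E\left|v_\Lambda^c(x)-\ell(x)-W_x^\pm\right|\le C\rho,\qquad x\in B_L,\ |c|\le\delta .
\]
\end{lemma}
\begin{proof}
Let $\phi(j)=\omega\max(L+1-\|j\|_\infty,0)$ and $p_j=\phi(j)/\sum_i\phi(i)$. Define
\[
W_x^\pm=\sum_{j\in B_L}p_j\,v^{\pm2\delta}_{x-j+B_L}(x)-\ell(x).
\]
As $\ell$ is linear, these are translates of $W_0^\pm$. Lemma \ref{level} gives $W_x^-\le W_x^+$. Since $\ell$ is odd, the value $v_B^c(j)$ computed from $\mathcal R\eta$ equals $-v_{-B}^{-c}(-j)$ computed from $\eta$. Together with $p_{-j}=p_j$, this proves the reflection identity. In particular $\E W_x^-=-\E W_x^+\le0$.

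Since $L\ge1/\omega$, we have $\delta\lesssim\omega L$. On $\Lambda$, each fit considered in this proof lies between its values at $\pm(3L+1)\bm1$. Hence these fits and $\ell$ are bounded on $\Lambda$ by a deterministic number $T\lesssim\omega L$. Let $G$ be the event \eqref{surface} for $\eta\ind_\Lambda$ and $N=3L$, so that $\Prob(G^c)\le L^{-2}$.

Apply Lemma \ref{barrier} with $R=2N$ and $F=\ell\pm\delta$. On $G$ it gives $|v_\Lambda^c-\ell|\le2\delta$ everywhere. For $x,j\in B_L$ the cube $B=x-j+B_L$ lies in $\Lambda$, so Lemma \ref{level} gives $v_B^{-2\delta}\le v_\Lambda^c\le v_B^{2\delta}$. Averaging over $j$, we obtain
\[
W_x^-\le v_\Lambda^c(x)-\ell(x)\le W_x^+\quad\text{on }G .
\]
Now $T\Prob(G^c)\lesssim1/L$ and $\E(W_x^+-W_x^-)=2\E W_x^+$. It therefore remains to show that $\E W_x^+\lesssim\rho$.

Write $v^+=v_{B_L}^{2\delta}$ and $\Delta=v^+-\ell$. By translation invariance, $\E W_x^+=\sum_jp_j\E\Delta(j)$. The nearest-neighbor increments of $\phi$ are at most $\omega$ in absolute value, and $\phi$ vanishes outside $B_L$. Hence $\ell+2\delta-\phi$ is isotonic and agrees with $v^+$ outside $B_L$. The variational inequality for a projection on a convex set gives
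\[
\sum_{j\in B_L}(\eta_j-\Delta(j))(2\delta-\phi(j)-\Delta(j))\le0 .
\]
Expanding, and using $2\delta\Delta-\Delta^2\le\delta^2$, we get
\begin{equation}\label{vi}
\sum_{B_L}\phi(j)\Delta(j)\le\sum_{B_L}(\phi(j)-2\delta)\eta_j+\sum_{B_L}\eta_j\Delta(j)+\delta^2|B_L| .
\end{equation}
The first sum on the right has mean zero. The second equals
\[
\int_{-T}^T\left[\eta(\{v^+>t\}\cap B_L)-\eta(\{\ell>t\}\cap B_L)\right]dt ,
\]
which is $O(\omega L^d\log^2L)$ on $G$ by \eqref{surface}. By the Cauchy--Schwarz inequality, its expectation over $G^c$ is $O(TL^d\Prob(G^c)^{1/2})=O(\omega L^d)$. So the left side of \eqref{vi} has expectation at most $C\omega L^d\log^4L$. Division by $\sum_j\phi(j)\asymp\omega L^{d+1}$ finishes the proof.
\end{proof}

From now on (A1)--(A4) are in force, and $a_k$, $L$ and $u$ are those of \eqref{scales}. Once the bias is controlled, the size of $u-\ell$ follows from concentration.

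\begin{lemma}\label{tail}
There is a constant $C$ such that, for large $n$, all $x\in B_{L/2}$ and all $s>0$,
\[
\Prob\left(|u(x)-\ell(x)|>(C+s)\,\omega^{d/(d+2)}\right)\le2e^{-s^2/4}.
\]
\end{lemma}
\begin{proof}
Let $r=\lceil\omega^{-2/(d+2)}\rceil$, which is $o(L)$. Let $M$ be the average of $u-\ell$ over the cube of side $r$ with lowest corner $x$. This cube lies in $B_L$. As $u$ is isotonic,
\[
u(x)-\ell(x)\le M+(r-1)\ell(\bm1)\le M+O(\omega^{d/(d+2)}).
\]
Lemma \ref{local} gives $|\E M|\lesssim\rho\lesssim\omega^{d/(d+2)}$. A projection on a convex set is $1$-Lipschitz for the Euclidean norm. Hence $M$ is an $r^{-d/2}$-Lipschitz function of the independent $N(0,2)$ variables $\xi_j+\xi'_j$, $j\in\Lambda$. By \eqref{conc}, $\Prob(M-\E M>sr^{-d/2})\le e^{-s^2/4}$, and $r^{-d/2}\le\omega^{d/(d+2)}$. The lower tail is treated with the cube whose highest corner is $x$.
\end{proof}

The following lemma is needed only for the ordinary interval $C_n$.

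\begin{lemma}\label{anti}
We have $\Prob(|u(0)|\le s_n)\to0$ in each of the following cases:
\begin{enumerate}
\item[(i)] (A5) holds and $s_n\ll\omega$;
\item[(ii)] (A6) holds and $s_n=\omega^{7/8}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $s=s_n$.

(i) Increasing $s$ if necessary, we may assume that $\rho\ll s\ll\omega$. Call $x\in B_L$ \emph{marked} if $|u(x)-\ell(x)|\le3s$. The variables $W_x^+$ have a common law. Lemma \ref{local} therefore gives, uniformly in $x\in B_L$,
\[
\Prob(|u(0)|\le s)\le\Prob(|W_x^+|\le2s)+o(1)\le\Prob(x\text{ is marked})+o(1).
\]
It is enough to show that the expected proportion of marked points tends to zero. Fix an integer $K$. Let $\mathcal C(x)$ be the nearest-neighbor connected component of $\{u=u(x)\}$ that contains $x$.

Suppose that $|\mathcal C(x)|<K$. Then $\mathcal C(x)\subset\Lambda$ for large $n$, and $u+t\ind_{\mathcal C(x)}$ is isotonic for all small $t$ of either sign. Hence $u(x)$ is the average of $y$ over $\mathcal C(x)$. The number of connected sets with fewer than $K$ points that contain $x$ depends only on $K$ and $d$. The average of $y$ over each of them is normal with variance at least $2/K$. Consequently $\Prob(x\text{ is marked},\,|\mathcal C(x)|<K)\le C_Ks\to0$.

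For each marked $x$ with $|\mathcal C(x)|\ge K$, choose a connected set $D_x\subset\mathcal C(x)$ of exactly $K$ points that contains $x$. If $D_x$ and $D_{x'}$ intersect, then $\|x-x'\|_\infty\le2K$ and $u(x)=u(x')$. Both points being marked, $|\ell(x-x')|\le6s$. On the other hand, by (A5), the minimum of $|\ell(j)|/\omega$ over $j\in B_{2K}\setminus\{0\}$ is a positive number that does not depend on $n$. So for large $n$ the sets $D_x$ are disjoint subsets of $\Lambda$, and there are at most $|\Lambda|/K$ of them.

The expected proportion of marked points thus has limit superior at most $3^d/K$. Now let $K\to\infty$.

(ii) Here $d=2$ and $\omega\to0$. Put $L'=\lceil1/\omega\rceil$, and define $\Lambda',\delta',\rho'$ by \eqref{defs} with $L'$ in place of $L$. Then $L'\ll L$ and $\rho'\ll s\ll\delta'$. Let
\[
S=\{j\in\Lambda':|\ell(j)|\le\delta'\},\qquad \tilde y=y+3s\ind_S ,
\]
and let $\tilde u$ be defined in the same way as $u$, but from $\tilde y$. We have $|S|\lesssim L'\delta'/\omega\lesssim\omega^{-3/2}\log^2L'$, so $s^2|S|\to0$. The total variation distance between the Gaussian laws of $y$ and $\tilde y$ therefore tends to zero. By Lemma \ref{tail} and a union bound, with probability tending to one,
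\[
|u-\ell|\le\delta'/2\quad\text{and}\quad|\tilde u-\ell|\le\delta'/2\qquad\text{on }\Lambda'\cup\partial\Lambda' .
\]
On this event $v_{\Lambda'}^{-\delta'}\le u\le v_{\Lambda'}^{\delta'}$ on $\Lambda'$. Consider the sets $V=\{v_{\Lambda'}^{-\delta'}>-2s\}$ and $V'=\{\tilde u>s\}$, with $n$ so large that $6s<\delta'$. On $V\cap\partial\Lambda'$ we have $\ell>\delta'-2s$, and hence $\tilde u>s$. On $(V\setminus V')\cap\Lambda'$ we have $-2s-\delta'/2<\ell\le s+\delta'/2$. This set therefore lies in $S$, where $y+2s=\tilde y-s$. Lemma \ref{level}(iii) gives $V\cap\Lambda'\subset V'$.

By Lemma \ref{local} applied with $L'$, the difference $v_{\Lambda'}^{\delta'}(0)-v_{\Lambda'}^{-\delta'}(0)$ is $o_P(s)$. Therefore
\[
\Prob(u(0)\ge-s)\le\Prob(0\in V)+o(1)\le\Prob(\tilde u(0)>s)+o(1)=\Prob(u(0)>s)+o(1),
\]
which is the assertion.
\end{proof}

We now expand a draw from the unrestricted posterior. Let $\bar f_j$ be the mean of $f_0(\bm X_i)$ over the design points in $I_j$, and put $\mu_j=\sqrt m\,(\bar f_j-f_0(\bm c_n))/\sigma_0$.

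\begin{lemma}\label{couple}
There is a coupling with the two distributional properties stated in Theorem \ref{approx} such that the following hold with probability tending to one. Uniformly in $j\in\Omega_n$, we have $w_j\asymp1$, $|\xi_j|+|\xi_j'|\lesssim\sqrt{\log n}$ and
\begin{equation}\label{expand}
z_j=\mu_j+w_j^{-1/2}(\xi_j+\xi_j')+O(\omega/q).
\end{equation}
Uniformly in $j\in\Lambda$, we have $w_j=1+O(\omega q^{-3/2})$ and $\mu_j=\ell(j)+O(\omega/q)$.
\end{lemma}
\begin{proof}
All uniform bounds below hold with probability tending to one, by a union bound over the $O(J^d)$ bins. Bernstein's inequality gives $N_j=n\int_{I_j}g\cdot(1+O(\sqrt{\log n/m}))$. By (A2), $n\int_{I_j}g\asymp m$ on $\Omega_n$, and $n\int_{I_j}g=m(1+O(L/J))$ on $\Lambda$. With \eqref{rel}, this proves the assertions about $w_j$.

For $j\in\Lambda$, the oscillation of $f_0$ on $I_j$ is $O(1/J)$. Hoeffding's inequality, applied given the bin memberships, shows that $\bar f_j$ is within $O(J^{-1}\sqrt{\log n/m})$ of $\E(f_0(\bm X)\mid\bm X\in I_j)$. Since $g$ and $\nabla f_0$ are Lipschitz near $\bm x_0$, this expectation is within $O(J^{-2})$ of the value of $f_0$ at the center of $I_j$. Taylor's formula and \eqref{rel} now give
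\[
\mu_j-\ell(j)=O\big(J^{-1}\sqrt{\log n}+\omega L^2/J\big)=O(\omega/q).
\]

Next consider $\sigma$. The highest corner of $I_j$ is the lowest corner of $I_{j+\bm1}$. The oscillations of $f_0$ on the bins of one diagonal chain therefore add up to at most $f_0(\bm1)-f_0(\bm0)$, and there are $O(J^{d-1})$ chains. Hence
\[
\sum_j\sum_{i:\bm X_i\in I_j}(f_0(\bm X_i)-\bar f_j)^2\lesssim mJ^{d-1}\lesssim n/J .
\]
The sum of squares of the errors, centered within bins, is $n\sigma_0^2+O_P(\sqrt n+J^d)$. The cross term has conditional mean zero and variance $O(n)$. The last sum in \eqref{sig} is $O_P(J^d)$. By (A4) it follows that $\hat\sigma^2=\sigma_0^2+O_P(1/J)$. The relative spread of the inverse gamma posterior is $O(n^{-1/2})$, so a draw from it satisfies $\sigma=\sigma_0+O_P(1/J)$.

Given the design, apply \eqref{kmt} independently in each bin. This produces independent standard normal variables $\xi_j$, independent of the design, such that
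\[
\sum_{i:\bm X_i\in I_j}\varepsilon_i=\sigma_0\sqrt{N_j}\,\xi_j+O(\log n)\quad\text{uniformly in }j\in\Omega_n .
\]
For empty bins and for $j\notin\Omega_n$, generate $\xi_j$ independently. Given $(D_n,\xi)$, draw $\sigma$ from its posterior. Take $\xi'$ independent of everything so far, and define $\theta_j$ as the mean in \eqref{post} plus $\sigma(N_j+\lambda_j^{-2})^{-1/2}\xi_j'$. This coupling has the required distributional properties, and the bound on $|\xi_j|+|\xi'_j|$ is the usual one for Gaussian maxima. The $\bar Y_j$ are uniformly bounded, so the mean in \eqref{post} is $\bar Y_j+O(1/m)$. The remainder in \eqref{expand} is thus at most a constant multiple of
\[
m^{-1/2}\log n+(|\sigma-\sigma_0|+m^{-1})\sqrt{\log n},
\]
which is $o_P(\omega/q)$ by \eqref{rel}.
\end{proof}

The bound in the last lemma does not depend on the number of coordinates. This is why tightness is not needed.

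\begin{lemma}\label{calib}
Let $\xi,\xi'$ be independent standard normal vectors in $\R^p$. Let $E\subset\R^p$ be a Borel set such that $E\cap\mathcal RE=\emptyset$ for some orthogonal map $\mathcal R$. Then
\[
\Prob\left\{\Prob(\xi+\xi'\in E\mid\xi)\ge1-\beta\right\}\le\beta,\qquad 0<\beta<1/2 .
\]
\end{lemma}
\begin{proof}
Put $\pi(x)=\Prob(x+\xi'\in E)$. We have $\pi(\mathcal Rx)=\Prob(x+\xi'\in\mathcal R^{-1}E)$, and hence $\pi(x)+\pi(\mathcal Rx)\le1$. If $E$ is a null set there is nothing to prove. Otherwise $0<\pi<1$, and $\psi=\Phi^{-1}\circ\pi$ is finite. The Neyman--Pearson lemma for testing $N(x,I_p)$ against $N(x',I_p)$ gives $\pi(x')\le\Phi(\psi(x)+\|x'-x\|)$. So $\psi$ is $1$-Lipschitz.

The identically distributed variables $\psi(\xi)$ and $\psi(\mathcal R\xi)$ cannot both be positive. Therefore $\Prob(\psi(\xi)\le0)\ge1/2$. By \eqref{iso}, $\Prob(\psi(\xi)>s)\le1-\Phi(s)$ for $s>0$. Let $s\uparrow\Phi^{-1}(1-\beta)$.
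\end{proof}

\section{Appendix}
We used the following classical results.

\emph{Gaussian isoperimetry} \citep{borell,st}. Let $\xi$ be standard normal in $\R^p$ and let $\psi:\R^p\to\R$ be $1$-Lipschitz for the Euclidean norm. If $\Prob(\psi(\xi)\le c)\ge1/2$, then
\begin{equation}\label{iso}
\Prob(\psi(\xi)>c+s)\le1-\Phi(s),\qquad s>0 .
\end{equation}
The corresponding concentration inequality about the mean \citep[Theorem 5.6]{blm} is
\begin{equation}\label{conc}
\Prob(\psi(\xi)>\E\psi(\xi)+s)\le e^{-s^2/2},\qquad s>0 .
\end{equation}

\emph{Strong approximation} \citep{kmt}. Under (A3) there are positive constants $C_1,C_2,C_3$, depending only on the error distribution, with the following property. For every $k$, the errors $\varepsilon_1,\ldots,\varepsilon_k$ can be coupled with a standard normal variable $\xi$ so that
\begin{equation}\label{kmt}
\Prob\Big(\Big|\sum_{i=1}^k\varepsilon_i-\sigma_0\sqrt k\,\xi\Big|>C_1\log k+s\Big)\le C_2e^{-C_3s},\qquad s>0 .
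\end{equation}

\end{document}
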